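# THREE FAMILIES FROM A PURELY GAUGE THEORY OF PREONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Pati proposed that a supersymmetric gauge force, with no Higgs sector, binds preons into the three observed families. His proposal rested on assumptions about the strong dynamics. It is first shown that these fail for his choice of preons: the theory yields one chiral family, and no supersymmetric vacuum breaks $SU(2)_L\times SU(2)_R\times SU(4)^c$ to the standard model.

A model is then given which needs none of these assumptions. Its metacolor group is $SU(15)$, and gauge invariance alone forbids every renormalizable superpotential. Its known exact solution yields precisely three chiral families, with all quarks, leptons and Higgs doublets composite. The count is confirmed at weak coupling. Generic Planck-suppressed operators produce a supersymmetric vacuum in which these families are the only massless matter.

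Finally, the model is shown to be unique among the known types of confining supersymmetric gauge theory with a simple group, no superpotential, no elementary chiral matter outside the preons, and preons in $SU(5)$ multiplets. In this class one family is impossible, two occur only in a theory that admits a preon mass term, and three occur only in the $SU(15)$ model. The fermion mass hierarchy is not derived.

## 1. Going Beyond the Dynamical Assumptions

The standard model, with gauge group $G_{213}=SU(2)_L\times U(1)_Y\times SU(3)^c$, does not explain why there are three families. Pati [1] argued that the explanation lies in a supersymmetric theory of preons with gauge interactions only. He assumed that:

(i) the metacolor force confines;

(ii) its condensates leave just $G_{213}$ unbroken while preserving supersymmetry;

(iii) the light composites are saturated by the three-constituent operators of lowest dimension.

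He left open whether these assumptions agree with Seiberg's analysis of supersymmetric QCD [2]. Later work has followed three main lines.

(1) **Repeated sectors:** Exactly solved supersymmetric theories can give one family, or part of one. Three families are then obtained by repeating the construction [3].

(2) **Replication by rank:** An $Sp(2n)$ theory with an antisymmetric tensor and six fundamentals gives $n$ copies of its mesons. Kaplan, Lepeintre and Schmaltz used $Sp(6)^3$ to make all quarks and leptons composite and, with further fields and couplings, to fit their masses [4]. The dynamics is under control. However, three strong groups are used, and any other $n$ would confine equally well.

(3) **Chiral $SU(15)$:** The work closest to mine is Dobrescu's non-supersymmetric model [5], which has roots in Ref. [6]. It has a symmetric tensor and nineteen fundamentals, of which fifteen carry the charges of one family and four are neutral. The expected composites include four families and one mirror family. *This assignment of charges and the counting $4-1=3$ are his, and I borrow both.* The dynamics, however, is assumed. Whether such theories confine without symmetry breaking is still disputed [7,8].

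My aim is to obtain three families from a single metacolor group whose dynamics is known, and to determine how many such theories there are. I take as input the published exact solutions of $N=1$ gauge theories, stating each where it is used. They are established by holomorphy, anomaly matching and decoupling, and are not mathematical theorems. I make no further dynamical assumption. I work in global supersymmetry, with gravity entering only through Planck-suppressed operators.

I write $f=\mathbf{10}+\bar{\mathbf 5}$ for one family, using $SU(5)$ labels although only $G_{213}$ need be gauged. "Vector-like" means self-conjugate.

One observation is used throughout. In a vacuum that preserves $G_{213}$, an invariant mass matrix removes only vector-like sets of fields, and an invariant constraint removes only a singlet. *The number of chiral families can therefore be read from the list of composites.* It is unaffected by a superpotential, or by supersymmetry breaking small compared with the metacolor scale $\Lambda_M$.

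## 2. The Original Model in the Light of Exact Results

The preons of Ref. [1], written as left-chiral superfields, are $Q\in(\mathbf N;V)$ and $\bar Q\in(\bar{\mathbf N};W)$ of $SU(N)_M\times G_{224}$. Here $G_{224}=SU(2)_L\times SU(2)_R\times SU(4)^c$, $N=4,5$ or $6$, and

$$V=(2,1,1)+(1,1,\bar4),\qquad W=(1,2,1)+(1,1,4).$$

**Result 1.** *For each of these $N$, (a) a supersymmetric vacuum that preserves $G_{213}$ has exactly one chiral family, and (b) if the gauged subgroup of $G_{224}$ contains $I_{3R}$ as well as $G_{213}$, no supersymmetric vacuum breaks it to just $G_{213}$.*

### (A) The Number of Families

The vacua are labelled by the mesons $Q\bar Q$ and the baryons $Q^N$, $\bar Q^N$ [2]. The mesons transform as

$$V\otimes W=(2,1,4)+(1,2,\bar 4)+(2,2,1)+(1,1,15)+(1,1,1).\tag{1}$$

This is one family plus vector-like fields. The remaining light fields are as follows [2].

- For $N=6$ they are two singlet baryons, subject to a singlet constraint.
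- For $N=5$ they are baryons in $\bar V+\bar W$, which is vector-like.
- For $N=4$ they are a dual $SU(2)$ gauge multiplet and $SU(2)$ doublets in $\bar V+\bar W$. Both the doublet and $\bar V+\bar W$ are self-conjugate. Neither binding these fields nor locking the $SU(2)$ to $G_{213}$ can produce chiral matter.

This proves (a).

### (B) The Pattern of Symmetry Breaking

The baryons lie in $\Lambda^NV+\Lambda^NW$. For $N=4$ this is

$$(2,1,4)+(1,2,\bar4)+2\,(1,1,6)+2\,(1,1,1),$$

and the other two cases were given above. In all three cases, the $G_{213}$ singlets among the mesons and baryons lie in $(1,1,1)$, $(1,1,15)$ or $(1,2,\bar4)$. The first two have $I_{3R}=0$. Those in the third are right-handed sneutrinos, and they all have the same nonzero $I_{3R}$.

Take a $G_{213}$-invariant point $p$. The complexified $I_{3R}$ transformation scales its sneutrino components to zero and fixes the rest. The limit $p_0$ is invariant under both $G_{213}$ and $I_{3R}$.

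A supersymmetric vacuum corresponds to a closed orbit of the complexified gauge group [9]. If $p$ lies on such an orbit, so does $p_0$. Stabilizers along an orbit are conjugate, so the unbroken group has rank five, whereas $G_{213}$ has rank four. This proves (b).

Physically, the condensate $\langle\Delta_R\rangle$ assumed in Ref. [1] has no partner of opposite charge to cancel its $D$-term.

## 3. The $SU(15)$ Model and Its Advantages

### (A) Lagrangian

The gauge group is $SU(15)_M\times G_{213}$. The chiral superfields are

$$A\in(\mathbf{105};1),\qquad \bar Q\in(\overline{\mathbf{15}};f),\qquad Q^i\in(\mathbf{15};1),\quad i=1,\dots,4,\tag{2}$$

where $\mathbf{105}$ is the antisymmetric tensor. There are no elementary quarks, leptons or Higgs fields.

The metacolor anomaly is $11-15+4=0$. All anomalies involving $G_{213}$ cancel because $f$ is a complete family. The metacolor force is asymptotically free, with one-loop coefficient $45-\frac12(13+15+4)=29$.

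The only metacolor invariants of degree at most three are $Q\bar Q$ and $A\bar Q\bar Q$, which transform as $f$ and $\Lambda^2f$. A family contains no singlet and no pair of conjugate multiplets, so neither operator contains a $G_{213}$ singlet. *The renormalizable superpotential thus vanishes by gauge invariance alone.* Ref. [1] needed an $R$-symmetry for this purpose.

### (B) Dynamics

The $SU(N)$ theory with an antisymmetric tensor, $N$ antifundamentals and four fundamentals was solved by Pouliot [10]; see also Sec. 3.1.3 of Ref. [11]. It confines, and one set of composites describes its whole moduli space, including the origin. For $N=15$ these are

$$\Phi^i=Q^i\bar Q,\quad H=A\bar Q^2,\quad B^i=A^7Q^i,\quad C_i=\epsilon_{ijkl}A^6Q^jQ^kQ^l,\quad S=\bar Q^{15}.\tag{3}$$

With numerical factors suppressed, their superpotential is

$$W_{dyn}=\Lambda_M^{-29}\left(B\,\Phi^3H^6+C\,\Phi H^7+S\,B^iC_i\right).\tag{4}$$

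This solution replaces assumptions (i) and (iii). The integers in (2) are not independent choices. Once $\bar Q$ carries one family, a confined origin requires four $Q$'s, and anomaly cancellation then requires $N=15$.

### (C) Advantages

**(1) Family Replication**

**Result 2.** *The model has supersymmetric vacua that preserve $G_{213}$. Each contains exactly three chiral families and no other chiral matter.*

The origin is such a vacuum. The nine fields $B^i,C_i,S$ are singlets, and the $\Phi^i$ form four families. The field $H$ transforms as

$$\Lambda^2 f=\Lambda^2\mathbf{10}+\mathbf{10}\otimes\bar{\mathbf5}+\Lambda^2\bar{\mathbf5}=\overline{\mathbf{45}}+(\mathbf{45}+\mathbf5)+\overline{\mathbf{10}}.$$

The complete list of composites is therefore

$$3f+(f+\bar f)+(\mathbf{45}+\overline{\mathbf{45}})+9\cdot\mathbf 1,\tag{5}$$

and the observation in Sec. 1 gives the result.

The count can be checked without any strong-coupling input. The configuration $\bar Q=v\,\mathbb 1_{15}$, $A=Q=0$ is $D$-flat, and for $v\gg\Lambda_M$ it is weakly coupled. It breaks $SU(15)_M\times G_{213}$ to a diagonal $G_{213}$, under which the metacolor $\mathbf{15}$ becomes $f$. Of the 225 components of $\bar Q$, 224 are eaten. The $Q^i$ become $4f$ and $A$ becomes $\Lambda^2f$.

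This is the spectrum (5) with eight singlets removed. Equation (4) agrees, since $\langle S\rangle\neq0$ makes $B^i$ and $C_i$ massive.

**(2) Condensates and the Removal of Unwanted States**

Let $W_g$ be the most general gauge-invariant superpotential, with each operator of degree $d$ multiplied by $M_{Pl}^{3-d}$ and a coefficient of order one. Put $\epsilon=\Lambda_M/M_{Pl}$. The next result takes the place of assumption (ii).

**Result 3.** *For generic coefficients and sufficiently small $\epsilon$, there is a supersymmetric vacuum with $G_{213}$ unbroken and*

$$\langle S\rangle\sim\Lambda_M^{15}\,\epsilon^{-1/2},\qquad\langle B\rangle\sim\Lambda_M^{8}\,\epsilon^{13/2},\qquad\langle C\rangle\sim\Lambda_M^{9}\,\epsilon^{11/2}.\tag{6}$$

*Its massless chiral superfields are three families and nothing else.*

Set $M_{Pl}=1$ and $\eta=\epsilon^{29/2}$. Consider the $R$-symmetry under which the preons are neutral. The couplings in $W_g$ then have charge $2$, and $\Lambda_M^{29}$ has charge $-2$. By holomorphy [12], a term of order $n$ in the couplings carries the factor $\Lambda_M^{29(n-1)}$. The effective superpotential is thus $W_{dyn}+W_g$, up to shifts of order $\eta^2$ in the coefficients of $W_g$.

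At $\Phi=H=0$, the $D$-terms and the $F$-terms of the charged fields vanish by $G_{213}$ invariance. For the singlets,

$$W=\eta^{-2}S\,B\cdot C+aS+b\cdot B+c\cdot C+\dots,$$

where the dots are terms of second or higher order with coefficients of order one. Substituting $(S,B,C)=\eta\,(s,\beta,\gamma)$ gives $W=\eta\,[w+O(\eta)]$, with

$$w=s\,\beta\cdot\gamma+as+b\cdot\beta+c\cdot\gamma .$$

For $a\ne0$ and $b\cdot c\neq0$, the function $w$ is stationary at

$$s^2=-\,b\cdot c/a,\qquad \beta=-c/s,\qquad\gamma=-b/s.$$

The Hessian in $(\beta,\gamma)$ is invertible because $s\ne0$. Eliminating these fields leaves $as-b\cdot c/s$, whose second derivative $-2\,b\cdot c/s^3$ is nonzero. The stationary point is therefore nondegenerate. By the implicit function theorem it persists for small $\eta$, with all nine singlets massive. Restoring $M_{Pl}$ gives (6).

The terms of (4) that contain charged fields have degree at least eight in them and give no masses. But $W_g$ includes

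$$\frac{1}{M_{Pl}^2}\left(\lambda_i\,\Phi^i_{\mathbf{10}}H_{\overline{\mathbf{10}}}+\lambda'_i\,\Phi^i_{\bar{\mathbf 5}}H_{\mathbf 5}\right)+\frac{\kappa}{M_{Pl}^3}\,H_{\mathbf{45}}H_{\overline{\mathbf{45}}}.\tag{7}$$

For nonzero $\lambda,\lambda',\kappa$, these terms pair up every charged vector-like field in (5). The mass matrix thus has maximal rank for one choice of coefficients, and hence for generic ones. Only $3f$ remains, which proves Result 3.

By dimensional analysis, the masses in (7) are of order $\epsilon^2\Lambda_M$ and $\epsilon^3\Lambda_M$.

**(3) Higgs Doublets and Matter Parity**

In the generic vacuum the Higgs doublets are heavy and matter parity is absent. Both can be recovered if, as in Ref. [1], one imposes an $R$-symmetry. With $a=1,2,3$, take

$$R(A)=-\tfrac45,\quad R(\bar Q)=\tfrac9{10},\quad R(Q^a)=-\tfrac25,\quad R(Q^4)=\tfrac1{10}.$$

Its metacolor anomaly is $30-13\cdot\frac95-15\cdot\frac1{10}-3\cdot\frac75-\frac9{10}=0$.

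The composites have $R(\Phi^a)=\frac12$ and $R(\Phi^4)=R(H)=1$. The singlets have charges $-6$, $-\frac{11}2$ or $\frac{27}2$. No linear term is allowed, so the origin remains a vacuum, now with massless singlets.

The masses (7) with $i=4$ are allowed, and so are the Yukawa operators $\Phi^a\Phi^bH/M_{Pl}^4$. The transformation $e^{2\pi iR}$ acts as matter parity.

The fields $\Phi^4$ and $H$ together contain two pairs of Higgs doublets. Tuning the determinant of their $2\times2$ mass matrix to zero leaves one light pair. The light charged spectrum is then that of the minimal supersymmetric standard model, with general Yukawa matrices.

## 4. Uniqueness of the Model

Normalize the Dynkin index $\mu$ to 1 for the fundamentals of $SU(N)$ and $Sp(2n)$, and to 2 for the vector of $SO(N)$. Consider all theories with the following properties.

(a) The metacolor group is simple and the tree-level superpotential is zero.

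(b) The theory confines, meaning that a branch of its vacua is described entirely by gauge-singlet chiral fields. The preons obey $\mu_{matter}\le\mu_{adj}+2$.

(c) The preons fill multiplets of a flavor $SU(5)\supset G_{213}$, and the $G_{213}$ anomalies cancel. Any elementary metacolor singlets are vector-like.

(d) There is a supersymmetric vacuum on that branch which preserves $G_{213}$.

The index bound in (b) loses none of the confining theories in the survey of Ref. [13] that could satisfy (c). The few entries there that exceed it have a single matter multiplet.

**Result 4.** *Up to conjugation, the $SU(15)$ model is the only such theory with three chiral families and no other chiral matter. There is none with one family. The only one with two is $Sp(14)$ with fundamentals in $f+3\cdot\mathbf1$, and it admits gauge-invariant preon masses.*

In particular, *if gauge invariance is to forbid the renormalizable superpotential, three is the smallest nonzero number of families in this class, and it occurs exactly once.*

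### (A) Reduction to Four Series

The $SU(5)$ irreducible representations of dimension at most 18 are $\mathbf1,\mathbf5,\mathbf{10},\mathbf{15}$ and their conjugates. Their anomalies are $0,1,1,9$. Hence, up to conjugation,

$$V\text{ complex and anomaly-free},\ \ \dim V\le18\quad\Longrightarrow\quad V=f+k\cdot\mathbf 1,\ \ 0\le k\le3.\tag{8}$$

Write the preons as $\bigoplus_j(r_j;V_j)$, with distinct metacolor irreducible representations $r_j$. If every $V_j$ is self-conjugate, so is every tensor built from them, and there are no chiral composites.

If just one $V_j$ is complex, it is anomaly-free and has dimension at least 15. Otherwise at least two are complex, each of dimension at least 5. In either case there are at least ten metacolor multiplets. I now use the standard indices [11,14].

**Exceptional groups.** The bound permits at most $5,3,4,3,1$ multiplets for $G_2,F_4,E_6,E_7,E_8$, respectively. All are excluded.

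**$SO(N)$, $N\ge7$.** The bound is $2N-2$, so ten multiplets require $N\ge11$. Spinors have $\mu=2^{\lfloor(N-5)/2\rfloor}$, and all other non-vector representations have $\mu\ge2N-4$. Only vectors can therefore occur five times, and so there are at least fifteen of them. The remaining index, at most $2N-32$, admits no other representation.

**$Sp(2n)$.** The bound is $2n+4$, so $n\ge3$. Non-fundamental representations have $\mu\ge2n-2$ and cannot occur five times. There are thus at least fifteen fundamentals, and the remaining index admits nothing else.

**$SU(N)$.** The bound is $2N+2$, so $N\ge4$. For $N=4$, all ten multiplets must have $\mu=1$.

For $N\ge5$, representations other than $\mathbf N$ and $\bar{\mathbf N}$ have $\mu\ge N-2$ and cannot occur five times. At least ten multiplets are therefore $\mathbf N$ or $\bar{\mathbf N}$. The remaining index, at most $2N-8$, admits at most one more multiplet, which must be a two-index tensor.

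A symmetric tensor needs at least $N+4$ antifundamentals, giving total index at least $2N+6$, and is excluded. An antisymmetric tensor with $F$ fundamentals needs $N-4+F$ antifundamentals. The bound then gives $F\le4$, so the fundamentals are $SU(5)$ singlets.

Four series remain. Their confining members are listed below with their composites, omitting $SU(5)$ singlets. Here $D=\dim V$, and the last column is derived in part (B).

| Series | Metacolor and preons | Case | Composites | $\nu$ |
|---|---|---|---|---|
| I [2] | $SU(N)$: $(\mathbf N;V)+(\bar{\mathbf N};W)$ | $D=N+1$ | $V\otimes W+\bar V+\bar W$ | $Nm$ |
| | | $D=N$ | $V\otimes W$ | $Nm$ |
| II [15] | $Sp(2n)$: $(\mathbf{2n};V)$ | $D=2n+4$ or $2n+2$ | $\Lambda^2V$ | $(D-16)m$ |
| III [10,16] | $SU(N)$: $A+F\,\mathbf N+(\bar{\mathbf N};V)$ | $F=4,\ D=N$ | $4V+\Lambda^2V$ | $(D-12)m$ |
| | | $F=3,\ D=N-1$ | $3V+\Lambda^2V$ | $(D-13)m$ |
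| IV [17] | $SO(N)$: $(\mathbf N;V)$ | $D=N-4$ | $\mathrm{Sym}^2V$ | $(D+16)m$ |
| | | $D=N-3$ | $\mathrm{Sym}^2V+\bar V$ | $(D+15)m$ |

Members with fewer flavors have no supersymmetric vacuum [15–18]. The $SO(N)$ theories with $D=N-2$ or $N-1$ have massless gauge fields [17] and do not satisfy (b).

### (B) An Index That Counts Families

Let $x_1,\dots,x_5$, with zero sum, be Cartan coordinates of $SU(5)$, and let $e_k$ be their elementary symmetric polynomials. For a representation $R$, let $P_k(R)$ be the sum of $w(x)^k$ over its weights $w$.

Weyl symmetry gives $P_1=0$, $P_2\propto e_2$ and $P_3\propto e_3$, the last with a coefficient proportional to the anomaly. It also gives

$$P_5(R)=-60\,\nu(R)\,e_5+60\,\rho(R)\,e_2e_3,\tag{9}$$

which defines $\nu$ and $\rho$. The number $\nu$ is additive and changes sign under conjugation.

Expand $(w+w')^5$ and sum over pairs of weights. The cross terms either contain $P_1$ or are multiples of $e_2e_3$. Therefore

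$$\nu(V\otimes W)=\nu(V)\dim W+\nu(W)\dim V .$$

The antisymmetric and symmetric squares are obtained by subtracting or adding the diagonal terms $2^5P_5(V)$ and dividing by two:

$$\nu(\Lambda^2V)=(D-16)\,\nu(V),\qquad\nu(\mathrm{Sym}^2V)=(D+16)\,\nu(V).\tag{10}$$

Such power-sum identities are classical [19].

Newton's identity $\sum x_i^5=5e_5-5e_2e_3$ gives $\nu(\bar{\mathbf5})=\frac1{12}$. Equation (10) then gives $\nu(\mathbf{10})=\frac{11}{12}$, so $\nu(f)=1$. Since $G_{213}$ contains a maximal torus of $SU(5)$, *a spectrum of $n$ families plus fields vector-like under $G_{213}$ has $\nu=n$.*

Next, *$\nu(R)$ is an integer whenever $R$ is anomaly-free.* In that case $P_3=0$, and the characters obey

$$\chi_R-\chi_{\bar R}=\sum_w2\sinh w(x)=\frac{P_5(R)}{60}+O(x^7).$$

The left side is a Laurent polynomial with integer coefficients in $t_i=e^{x_i}$, $i=1,\dots,4$. Its expansion in powers of $t_i-1$ has integer coefficients too. The degree-five term, $-\nu e_5+\rho\,e_2e_3$, is thus an integer polynomial in $x_1,\dots,x_4$.

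The monomial $x_1^4x_2$ has coefficient 1 in $e_2e_3$ and does not occur in $e_5$, so $\rho$ is an integer. Then $\nu e_5=-\nu\,x_1x_2x_3x_4(x_1+x_2+x_3+x_4)$ has integer coefficients, so $\nu$ is an integer.

The last column of the table now follows, with $m=\nu(V+W)$ in series I and $m=\nu(V)$ in the others. Anomaly cancellation makes $m$ an integer in every case.

### (C) The Cases with at Most Three Families

Suppose $1\le|\nu|\le3$. In series II–IV the representation $V$ is complex and anomaly-free, so $D\ge15$.

**Series I and IV.** In series I, $D\ge5$ gives $N\ge4$, and $N$ divides $\nu$. In series IV, a nonzero $\nu$ has $|\nu|\ge30$. Both are excluded.

**Series II.** Here $D$ is even, so $D=18$. By (8), $V=f+3\cdot\mathbf1$ and $\nu=2$. The group is $Sp(14)$ or $Sp(16)$.

For $Sp(16)$, the quantum constraint requires the meson matrix to have nonzero Pfaffian [15]. A $G_{213}$-symmetric vacuum would then supply a nondegenerate invariant form on $V$. This is impossible for a complex representation.

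For $Sp(14)$, the origin is a symmetric vacuum and $\Lambda^2V=2f+(f+\bar f)+\mathbf{45}+\overline{\mathbf{45}}+3\cdot\mathbf 1$. The three singlets are allowed preon mass terms.

**Series III with $F=3$.** Here $D=15$ or $16$, so $V=f$ or $f+\mathbf1$. The quantum constraints are Eqs. (3.2) and (2.4) of Ref. [16]. Each sets a polynomial in the composites equal to a nonzero power of $\Lambda_M$, and every term of that polynomial contains $A\bar Q^2$.

For both choices of $V$, the representation $\Lambda^2V$ has no $G_{213}$ singlet. Thus $A\bar Q^2$ vanishes in any symmetric vacuum and the constraint cannot hold. Both cases violate (d).

**Series III with $F=4$.** Here $D=N=15$, and (8) gives $V=f$. This is the model (2), and Result 4 is proved.

The argument used only the value of $\nu$. The absence of chiral exotics in (5) is therefore a consequence of $\nu=3$.

Two limits of the result should be noted. First, larger family numbers do occur: series III with $F=4$ and $V=f+k\cdot\mathbf1$ gives $3+k$. Second, hypothesis (c) cannot be dropped. For example, $SU(23)$ with $V=3\,(2,1,4)$ and $W=3\,(1,2,\bar4)$ has three families of baryons, because its charged preons are already triplicated (compare Ref. [20]).

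## 5. Summary and Concluding Remarks

The question left open in Ref. [1] has a negative answer for the preons proposed there. The goal of a purely gauge origin for three families can nevertheless be reached. In the $SU(15)$ model, confinement and the light spectrum follow from an exact solution, and supersymmetric condensates that preserve $G_{213}$ follow from generic Planck-suppressed operators.

Compared with Ref. [5], the three-family spectrum no longer depends on an assumed phase of the strong dynamics. Compared with Ref. [4], one metacolor group suffices, and three is the least family number allowed in the class of Sec. 4 once renormalizable couplings are forbidden by gauge invariance. The solution (3)–(4) is due to Pouliot. To my knowledge its use here, and Results 3 and 4, are new.

Two other goals of Ref. [1] have *not* been reached.

First, the inter-family mass hierarchy is not explained. The Yukawa matrices can be fitted, but nothing makes them hierarchical, and a light Higgs pair costs one tuning. Neutrino masses, proton stability and supersymmetry breaking also remain to be addressed.

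Second, the scale $\Lambda_M\sim10^{11}$ GeV is lost. The Yukawa couplings scale as $\epsilon^4$, so the top quark needs $\Lambda_M$ close to the cutoff. Result 3 is proved only for small $\epsilon$, although the family count of Result 2 does not depend on $W_g$. The running of the gauge couplings points the same way. Above $\Lambda_M$ the one-loop QCD coefficient is $9-30=-21$, so a coupling $\alpha_3^{-1}\approx25$ diverges about three decades higher.

The vector-like states in (5) are consequently expected to be superheavy. Within the class studied here, the preonic approach gives a controlled origin for the three families, but it places their substructure near the Planck scale.
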